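# A nonperturbative KAM–renormalization-group and an exponent gap for critical tori

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct a renormalization transformation for Hamiltonians with two degrees of freedom that are quadratic in the actions and have positive twist. It is defined for every such Hamiltonian and every irrational frequency. Its flow has a monotone quantity, derived from a principal eigenvalue $F(\hbar)$. For almost every frequency we prove a gap: either there is a smooth KAM torus and $F(0)-F(\hbar)=O(\hbar^2)$, or this difference is not $O(\hbar^{3/2+\epsilon})$ for any $\epsilon>0$. For every irrational frequency, the iteration diverges at the maximal rate exactly when the torus is destroyed.

## 1 Introduction

Renormalization has been used to describe the breakup of invariant tori since the work of Escande and Doveil [2] and MacKay [3]. Building on [4,5], Chandre and Jauslin [1] formulated a scheme for an arbitrary frequency. In this article we replace its perturbative step by one that can always be carried out. We then use the resulting flow to prove an exponent inequality for all critical tori of almost every frequency.

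We work with the Hamiltonians of [1],
$$
H=\omega_0\cdot A+\tfrac12 m(\varphi)(\Omega\cdot A)^2+g(\varphi)\,\Omega\cdot A+f(\varphi),\qquad \varphi\in\mathbb T^2 .
$$
Here $\omega_0=(\omega,-1)$ with $\omega\in(0,1)$ irrational, and $\Omega=(1,\alpha)$ with $0\le\alpha\le1$. The functions $m,g,f$ are $C^\infty$, and $m>0$. We assume neither smallness nor parity.

Write $\varphi=x\Omega+t\omega_0$. A function of $(x,t)$ is *periodic* if it is a function on $\mathbb T^2$. Its mean is $\langle\cdot\rangle$ and its supremum norm is $\|\cdot\|$.

An *invariant torus* is the graph of a periodic form $dS$, where $S\in C^1$, $S_x$ is Lipschitz in $x$, and
$$
S_t+\tfrac12mS_x^2+gS_x+f=0 .
$$
We require that the orbits of $\dot x=g+mS_x$ satisfy $x(t)/t\to0$, so that the frequency vector is $\omega_0$. It is a *KAM torus* if $S$ is smooth and the orbits are the level curves of a smooth function $\Theta$, with $\Theta-x$ periodic and $\Theta_x>0$. Otherwise it is *critical*.

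Rigorous renormalization has been carried out near integrable systems for self-similar [4], Diophantine [6,7] and Brjuno [8] frequencies, and near a nontrivial golden mean fixed point with computer assistance [9]. Far from these sets, KAM tori can be recognized by a high-order norm of the conjugacy [10,11]. Critical tori of smooth systems need not even be differentiable [12], so no scaling can be assumed for them in advance.

Our criterion involves one eigenvalue and does not presuppose a torus. For $m=1$ and $g=0$, let $F(\hbar)$ be the minimum over $c\in\mathbb R$ of the principal eigenvalue of
$$
\hbar\partial_t+\tfrac12(\hbar\partial_x+c)^2+f\quad\text{on }\mathbb T^2 .
$$
For frequencies of Roth type, **a bound $F(0)-F(\hbar)=O(\hbar^{3/2+\epsilon})$ improves itself to $O(\hbar^2)$, and it holds exactly when there is a KAM torus** (Theorem 2). Theorem 3 identifies the Hamiltonians that have no invariant torus.

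Several ingredients come from earlier work. Moser [13] approximated Aubry–Mather sets by regularization. The viscous equations and eigenfunctions used below are those of Jauslin, Kreiss and Moser [14] and of Gomes [15], and the function $Q$ is the Madelung–Bohm potential. MacKay [16] treated temperature as a scaling field, which is the role of $\hbar$ here.

## 2 Renormalization transformation

**Rescaling.** Let $\omega=[a_0,a_1,\ldots]$. The first three steps are those of [1].

**(1)** Apply $N_{a_0}=\begin{pmatrix}a_0&1\\1&0\end{pmatrix}$ to the angles.

**(2)** Rescale time and reverse the signs of the coordinates. Steps (1) and (2) together amount to
$$
x\mapsto-(a_0+\alpha)x,\quad t\mapsto\omega t,\quad H\mapsto H/\omega,\quad \omega\mapsto\omega^{-1}-a_0,\quad \alpha\mapsto(a_0+\alpha)^{-1}.
$$

**(3)** Replace $H$ by $\lambda H(A/\lambda,\varphi)$, with $\lambda$ chosen so that $\langle m\rangle=1$.

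After $n$ iterations, let $\ell_n$ and $T_n$ be the units of length and time in the original variables. Since $d\varphi=(1+\alpha\omega)\,dx\,dt$ at each stage, we have $\frac12\le\ell_nT_n\le2$. The number $T_n$ is comparable to the $n$th denominator of $\omega$.

The frequency is of *Roth type* if $T_{n+1}\le C_\epsilon T_n^{1+\epsilon}$ for every $\epsilon>0$. Almost every frequency has this property.

A box of width $4\pi\ell_n$ and duration $4\pi T_n$ covers $\mathbb T^2$ with bounded multiplicity. Given $L$, take the first $n$ with $4\pi\ell_n\le L$ and put $T(L)=4\pi T_n$. For Roth type and bounded $L$, this gives:

**(R)** Every box of width $L$ and duration $T(L)$ covers $\mathbb T^2$. Every box of width $4L$ and duration $T(L)$ covers each point at most $C_\epsilon L^{-\epsilon}$ times.

**Elimination.** An *admissible transformation* is a pair $(S,\Theta)$ of smooth functions with $dS$ and $\Theta-x$ periodic and $\rho=\Theta_x>0$. It shifts the actions by $dS$ and takes $\theta=\Theta(x,t)$ as the new coordinate. With $v=g+mS_x$, the new coefficients at $(\Theta,t)$ are
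$$
\tilde m=m\rho^2,\qquad \tilde g=\Theta_t+v\rho,\qquad \tilde f=S_t+\tfrac12mS_x^2+gS_x+f. \tag{1}
$$
These transformations form a group, which contains the Lie transformations of [1]. A KAM torus exists exactly when one of them reaches the *trivial set* $f=g=0$.

Define
$$
Q(m)=m\left(\tfrac14(\log m)_{xx}+\tfrac3{16}(\log m)_x^2\right).
$$

**Theorem 1.** *For every $H$ and every $\hbar>0$ there is an admissible transformation after which*
$$
\tilde g=0,\qquad \tilde f=-\tfrac{\hbar^2}{2}Q(\tilde m).
$$
*It is unique up to additive constants in $S$ and $\Theta$, and it depends smoothly on $\hbar$.*

*Proof.* Put $\nabla=m^{1/2}\partial_x$, $X=\partial_t+g\partial_x$ and $b=g_x-\frac12X\log m$, so that $[\nabla,X]=b\nabla$. Let
$$
\begin{aligned}
\mathcal P_H&=m^{-1/4}\left(\hbar X+\tfrac\hbar2 b+\tfrac{\hbar^2}2\nabla^2+f\right)m^{1/4}\\
&=\hbar\left(X+\tfrac12g_x\right)+\tfrac{\hbar^2}2\left(\partial_xm\partial_x+Q(m)\right)+f .
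\end{aligned}
$$
Its adjoint is obtained by changing the sign of $\hbar$. For either sign,
$$
\mathcal P_H\left(e^{S/\hbar}\rho^{1/2}\,\psi\circ\Theta\right)=e^{S/\hbar}\rho^{1/2}\,(\mathcal P_{\tilde H}\psi)\circ\Theta . \tag{2}
$$
For $S=0$ this follows from the first expression, since $\nabla,X,b$ are independent of coordinates. For $\Theta=x$ it follows from the second. The desired form means that $\tilde g=0$ and $\mathcal P_{\tilde H}1=\mathcal P^*_{\tilde H}1=0$.

For $c\in\mathbb R$, the parabolic operator $e^{-cx/\hbar}\mathcal P_He^{cx/\hbar}$ has compact resolvent on periodic functions. The resolvent is strongly positive by the strong maximum principle, since a half-plane covers $\mathbb T^2$. By the Krein–Rutman theorem, the operator and its adjoint have unique positive eigenfunctions $\psi^\pm$, up to factors. Their common eigenvalue $E(c)$ is simple, so all these objects are smooth in $(c,\hbar)$.

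Normalize $\langle\psi^+\psi^-\rangle=1$ and set
$$
\rho=\psi^+\psi^-,\qquad W^\pm=cx-Et\pm\hbar\log\psi^\pm,\qquad S=\tfrac12(W^++W^-).
$$
The eigenvalue equations become
$$
W^\pm_t+\tfrac12m(W^\pm_x)^2+gW^\pm_x+f\pm\tfrac\hbar2\left(mW^\pm_x+g\right)_x+\tfrac{\hbar^2}2Q(m)=0. \tag{3}
$$
Their difference is $\rho_t+(v\rho)_x=0$.

Differentiate the equation for $W^+$ once and twice in $c$, and average against $\rho$. This gives
$$
E'(c)=\langle\rho v\rangle,\qquad E''(c)=\langle\rho m(\partial_cW^+_x)^2\rangle>0 .
$$
The plain average of (3) gives
$$
E=\left\langle\tfrac12m(W^+_x)^2+gW^+_x+f+\tfrac{\hbar^2}2Q(m)\right\rangle\ge C^{-1}c^2-C. \tag{4}
$$
Thus $E$ has exactly one critical point, which is nondegenerate.

At this value of $c$, the closed form $\rho\,dx-\rho v\,dt$ equals $d\Theta$ with $\Theta-x$ periodic. By (1) and (2), the pair $(S,\Theta)$ has the required properties.

Conversely, for any such pair, (2) shows that $e^{\pm S/\hbar}\rho^{1/2}$ yield positive eigenfunctions, and $\tilde g=0$ gives $E'(c)=\langle\rho v\rangle=0$. This proves uniqueness. ∎

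The last step of the transformation is now:

**(4)** Apply Theorem 1 with $\hbar=1$.

To first order around $m=1$, $g=0$, this step multiplies the Fourier coefficient $f_\nu$ by
$$
\frac{(\Omega\cdot\nu)^4}{(\Omega\cdot\nu)^4+4(\omega_0\cdot\nu)^2}.
$$
It therefore suppresses nonresonant modes and keeps resonant ones.

**The flow.** From now on, $S,\Theta,\rho,v,W^\pm$ refer to the transformation of Theorem 1. We denote the transformed coefficients by $M$ and $f_\hbar$. A prime on a function of $(\theta,t)$ means $\partial_\theta$. We put
$$
w=\log M,\qquad s=-\log\hbar,\qquad F(\hbar)=\min_cE(c),\qquad I(\hbar)=\langle Mw'^2\rangle .
$$

Steps (1)–(3) preserve the normal form and multiply $\hbar$ by $\lambda$. By uniqueness, the $n$th iterate is a rescaled copy of the normal form at $\hbar_n=(\lambda_0\cdots\lambda_{n-1})^{-1}$. Its potential $f_n$ satisfies
$$
\|f_n\|=\frac{T_n}{\hbar_n}\|f_{\hbar_n}\|,\qquad \langle f_n\rangle=\frac{T_n\hbar_n}{32}\,I(\hbar_n). \tag{5}
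$$
Step (3) gives $\hbar_n=\ell_n^2/(T_n\langle M\rangle)$, with $M$ taken from the preceding stage. Since $\langle M^{-1/2}\rangle=\langle m^{-1/2}\rangle$, Jensen's inequality gives $\langle M\rangle\ge C^{-1}$. Hence $\hbar_n\le CT_n^{-3}$.

The normal form at $\hbar e^{-\delta}$ is obtained from the one at $\hbar$ by a pair $(\delta\Sigma,\theta+\delta z)+O(\delta^2)$. Put
$$
\chi^\pm=\tfrac12z'\pm\Sigma/\hbar,\qquad \sigma=\chi^++\chi^-=z',\qquad \eta=\chi^+-\chi^- .
$$
The function $z$ and the forms $d\chi^\pm$ are periodic. Expanding (1) and (2) to first order in $\delta$ gives
$$
\pm\chi^\pm_t+\tfrac\hbar2\left(M(\chi^\pm)'\right)'=\hbar Q(M)=\tfrac\hbar4(Mw')'-\tfrac\hbar{16}Mw'^2, \tag{6}
$$
$$
z_t=-\tfrac\hbar2M\eta',\qquad \partial_sw+zw'=2\sigma . \tag{7}
$$
At a fixed point $(x,t)$ of the original coordinates,
$$
\partial_s\log\rho=\sigma\circ\Theta,\qquad \partial_sS=\tfrac\hbar2\,\eta\circ\Theta. \tag{8}
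$$

The sum of the equations (6) is $\eta_t+\frac\hbar2(M\sigma')'=2\hbar Q(M)$. Multiply it by $\sigma$, average, and use $\langle z'\eta_t\rangle=\langle z_t\eta'\rangle$. We obtain
$$
\mathcal E:=\langle M(\sigma'^2+\eta'^2)\rangle=-4\langle Q(M)\sigma\rangle=\langle Mw'\sigma'\rangle+\tfrac14\langle Mw'^2\sigma\rangle. \tag{9}
$$
Its plain average, together with $\langle S_t\rangle=-F$ and (8), gives the first identity below. The second follows from (7), (9) and integration by parts:
$$
\frac{dF}{ds}=\frac{\hbar^2}{16}I,\qquad 
\frac{dI}{ds}=-\langle M(2w''+w'^2)\partial_sw\rangle=-16\langle Q(M)\sigma\rangle=4\mathcal E\ge0 . \tag{10}
$$
Thus $F$ and $I$ increase along the flow. The limit $F(0)$ is finite by Lemma 1 below, and
$$
F(0)-F(\hbar)=\frac1{16}\int_0^\hbar hI(h)\,dh\ \ge\ \frac{\hbar^2}{32}I(\hbar). \tag{11}
$$

## 3 Domains of convergence and divergence

**Theorem 2.** *Let $\omega$ be of Roth type. The following are equivalent.*

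*(a) $H$ has a KAM torus.*

*(b) $F(0)-F(\hbar)=O(\hbar^2)$, or equivalently $I$ is bounded.*

*(c) For some $0\le\beta<\frac12$, we have $F(0)-F(\hbar)=O(\hbar^{2-\beta})$, or equivalently $I=O(\hbar^{-\beta})$.*

*In that case $\rho$ and $S_x$ converge with all their $x$-derivatives as $\hbar\to0$, and the iterates approach the trivial set, with $\|f_n\|=O(T_n^{-2})$.*

Lemma 1 gives $I\le C/\hbar$. Consequently the exponent
$$
\beta_*=\limsup_{\hbar\to0}\frac{\log(1+I(\hbar))}{\log(1/\hbar)}
$$
lies in $\{0\}\cup[\frac12,1]$, and it vanishes exactly in the KAM case.

**Theorem 3.** *Let $\omega$ be any irrational number. Then $H$ has an invariant torus if and only if $\|f_\hbar\|\to0$. If it has none, $\|f_n\|$ is comparable to $T_n/\hbar_n$, and hence grows at least like $T_n^4$.*

**A priori bounds.** Constants may depend on $H$ but not on $\hbar\le1$. Put
$$
u=\log\rho=(W^+-W^-)/\hbar,\qquad G=(1+\max u-u)^{1/2}.
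$$

**Lemma 1.** *The quantities $c,F,W^\pm_x,W^\pm_t$ are bounded, and*
$$
W^+_{xx}\ge-C,\qquad W^-_{xx}\le C,\qquad |\partial_x^jW^\pm|\le C_j\hbar^{1-j}\quad(j\ge1).
$$
*Moreover $|G_x|\le C\hbar^{-1/2}$, $\rho\le C\hbar^{-1/2}$ and $I\le C/\hbar$. At equal times,*
$$
|v(x_1)-v(x_2)|\le C|x_1-x_2|+C\hbar\left(|u_x(x_1)|+|u_x(x_2)|\right). \tag{12}
$$

*Proof.* The maximum principle in (3) gives $E(0)\le C$. Then (4) bounds $c$ and $F$.

The function $U=W^++\frac\hbar4\log m$ solves
$$
XU+\tfrac12(\nabla U)^2+\tfrac\hbar2(\nabla^2U+b)+f=0 .
$$
Apply $\nabla$ twice. The periodic function $R=\nabla^2U+b$ satisfies
$$
\left(X+(\nabla U)\nabla+\tfrac\hbar2\nabla^2\right)R+R^2=Xb+b^2-\nabla^2f .
$$
Evaluating at a minimum gives $R\ge-C$. Hence $XU+\frac12(\nabla U)^2\le C$, so $U_t+aU_x\le C$ for $|a|\le1$.

Any two points of $\mathbb T^2$ are joined by a segment of bounded length in one of these directions. The periodic part of $U$ therefore has bounded oscillation. Together with $\nabla^2U\ge-C$, this bounds $U_x$ and gives $W^+_{xx}\ge-C$. The argument for $W^-$ is the same, with $\hbar$ replaced by $-\hbar$.

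Interior parabolic estimates for $W_x^\pm$ in the variables $(x,t)/\hbar$ bound the higher derivatives. Equation (3) then bounds $W_t^\pm$.

We now have $u_{xx}\ge-C/\hbar$, which implies $u_x^2\le C(\max u-u)/\hbar$. This is the bound on $G_x$, an estimate of Hamilton's type [17]. Also $\langle\rho u_x^2\rangle=-\langle\rho u_{xx}\rangle\le C/\hbar$, which bounds $I=\langle\rho m(\log m\rho^2)_x^2\rangle$.

The function $\Theta$ is constant along orbits of bounded speed, and $\Theta-x$ is periodic. So $\int\rho\,dx$ over any unit interval is bounded. Since $\rho$ is comparable to its maximum on an interval of length $\hbar^{1/2}$, we get $\rho\le C\hbar^{-1/2}$.

Finally, $v=g+mW^\pm_x\mp\frac\hbar2mu_x$. The two one-sided bounds give (12). ∎

**Proof of Theorem 3.** The half-sum of the equations (3) is
$$
f_\hbar\circ\Theta=-\tfrac{\hbar^2}8mu_x^2-\tfrac{\hbar^2}4(mu_x)_x-\tfrac{\hbar^2}2Q(m). \tag{13}
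$$
By Lemma 1, $f_\hbar$ is bounded. Along any sequence $\hbar\to0$, we have $\|f_\hbar\|\to0$ if and only if $\hbar\|u_x\|\to0$. In one direction, evaluate (13) at a maximum of $|mu_x|$. In the other, interpolate with $\hbar^3\|u_{xxx}\|\le C$.

We use Poincaré's theory for a Lipschitz equation $\dot x=v_*(x,t)$ on $\mathbb T^2$. All its orbits have the same mean velocity. If that velocity is zero, the rotation number is irrational. There is then a unique minimal set, and a continuous function $\Theta_*$, constant on orbits, with $\Theta_*-x$ periodic.

Suppose that $\|f_\hbar\|\to0$ along a sequence. Pass to a subsequence on which $S$ converges locally uniformly. By (12), $S_x$ converges uniformly to a function that is Lipschitz in $x$. By (1), $S_t$ converges too, and the limit solves the Hamilton–Jacobi equation. Any weak limit of $\rho$ is an invariant measure with mean velocity zero. We have obtained an invariant torus.

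Conversely, let $S_*=c_*x-E_*t+\text{periodic}$ define an invariant torus, with velocity $v_*$. For $D=S-S_*$, equation (1) gives
$$
D_t+vD_x-\tfrac12mD_x^2=f_\hbar\circ\Theta .
$$
Averaging against $\rho$ yields $E_*-F(\hbar)\ge\langle f_\hbar\rangle\ge0$.

Let $W=c_0x-F(0)t+\text{periodic}$ be a subsequential limit of $W^+$ or $W^-$. By the one-sided bounds, the $x$-derivatives converge almost everywhere. Thus $\Delta=W-S_*$ satisfies
$$
\Delta_t+v_*\Delta_x=-\tfrac12m\Delta_x^2\quad\text{a.e.}
$$
The flow of $v_*$ is bi-Lipschitz, so $\Delta$ is nonincreasing along its orbits. So is the continuous periodic function
$$
\Delta-(c_0-c_*)\Theta_*-(E_*-F(0))t .
$$
The sets where this function is maximal and minimal both contain the unique minimal set, so it is constant. Then $\Delta$ is also nondecreasing along orbits, and $\Delta_x=0$ a.e.

The one-sided bounds now imply that $W^\pm_x\to S_{*,x}$ uniformly. Hence $\hbar\|u_x\|\to0$. The assertion about $f_n$ follows from (5). ∎

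## 4 Regularity of the torus

This section proves Theorem 2. The equivalences within (b) and (c) follow from (11), and (b) implies (c).

If (a) holds, we may assume $f=g=0$, since $I$ is unchanged by admissible transformations. Then (4) gives $F\ge-C\hbar^2$, and the maximum principle gives $F\le E(0)\le C\hbar^2$. This proves (b).

Assume now that $I\le C\hbar^{-\beta}$ with $\beta<\frac12$, and let $\hbar$ be small. We first control $\sigma$ where $\rho$ is not small. We then show that $\rho$ is nowhere small, and finally we estimate high derivatives.

Write $A\lesssim B$ if $A\le C_\epsilon\hbar^{-\epsilon}B$ for every $\epsilon>0$. Let $\chi$ denote either $\chi^+$ or $\chi^-$, and put
$$
\mathcal J=I+\mathcal E,\qquad L_0=\hbar^{1/2}/|\log\hbar|,\qquad L_1=(\hbar\langle M\rangle)^{1/3}.
$$
Since $\langle M\rangle=\langle m\rho^3\rangle\le C/\hbar$, we have $C^{-1}\hbar^{1/3}\le L_1\le C$. The assumption on $\beta$ says that $\hbar I/L_0$ is bounded by a positive power of $\hbar$.

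**Transport of the density.**

**Lemma 2.** *(i) Along each orbit of $\dot x=v$, we have $G(t)\le Ce^{C|t-t_0|}G(t_0)$.*

*(ii) Fix $\rho_1>0$ and let $\hbar$ be small. Suppose that $\rho_0=\rho(x_0,t_0)\ge\rho_1$, and put $\theta_0=\Theta(x_0,t_0)$. On the box*
$$
|\theta-\theta_0|\le2L_0,\qquad |t-t_0|\le L_0^2/(\hbar\rho_0^2),
$$
*the function $M$ is comparable to $\rho_0^2$, and $|w'|\le C/L_0$.*

*Proof.* Put $G_0=G(x_0,t_0)$. The mass $\int\rho\,dx$ between two orbits is conserved, and $\hbar|u_x|\le C\hbar^{1/2}G$.

(i) Take a second orbit at distance $\hbar^{1/2}d(t)$, with $d(t_0)=G_0$. Initially $G\le CG_0$ between the two orbits, so the mass is at least $\hbar^{1/2}G_0e^{-CG_0^2}\max\rho$.

At time $t$, some point between them therefore has $G^2\le CG_0^2+\log(d/G_0)$. The bound on $G_x$ gives $G\le C(G_0+d)$ on the whole interval. By (12), $|\dot d|\le C(G_0+d)$, and Gronwall's inequality applies.

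(ii) Take the orbits through $x_0\pm d_0$, where $d_0=\hbar^{1/2}/G_0$. By (i) and (12), their speeds relative to the central orbit are $O(d_0G_0^2)$. Their distances from it thus remain in $[d_0/2,2d_0]$ for $|t-t_0|\le1/(CG_0^2)$.

In this region $|u_x|\le C/d_0$, so conservation of mass makes $\rho$ comparable to $\rho_0$. Consequently $|w'|\le C/(\rho_0d_0)$. Since $G_0^2\le C|\log\hbar|$, the region contains the stated box. ∎

**Averages.** Fix a smooth function $\zeta$ of integral one, supported in $[-1,1]$. Set
$$
\chi_L(\theta,t)=\int\chi(\theta+L\xi,t)\zeta(\xi)\,d\xi,
$$
and define $\sigma_L$ likewise. The next lemma requires no pointwise bound on $M$.

**Lemma 3.** *Let $L_0\le L\le L_1$. Let $\vartheta$ be supported in $[-2,2]$, with integral zero and bounded $C^1$ norm. At every point,*
$$
\Big|\int\chi(\theta+L\xi,t)\vartheta(\xi)\,d\xi\Big|\lesssim(\hbar\mathcal J/L)^{1/2}.
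$$
*Moreover $\|\sigma_{L_1}\|\lesssim(\hbar\mathcal J/L_1)^{1/2}$.*

*Proof.* Fix $\theta$ and call the integral $A(t)$. Let $J=[\theta-2L,\theta+2L]$, and let $B=J\times\mathcal T$ be a box of duration at most $T(L)$. By (R),
$$
\int_BMw'^2\lesssim I,\qquad \int_BM\chi'^2\lesssim\mathcal E .
$$
Integration by parts in (6) gives
$$
\int_{\mathcal T}|\dot A|\,dt\le\frac{C\hbar}{L^2}\int_BM(|\chi'|+|w'|)+\frac{C\hbar}{L}\int_BMw'^2 .
$$
Since $\hbar I/L\le1$, the Cauchy–Schwarz inequality shows that
$$
\int_BM\lesssim L^3/\hbar\quad\Longrightarrow\quad\int_{\mathcal T}|\dot A|\,dt\lesssim(\hbar\mathcal J/L)^{1/2}. \tag{14}
$$
This does not use the condition $\int\vartheta=0$.

Put $\mu(t)=\max_JM(\cdot,t)$. Choose $\mathcal T$, starting at the given time, so that $\int_{\mathcal T}\mu\,dt=L^2/\hbar$. By the covering property, the integral of $\mu$ over a time $T(L)$ is at least $\langle M\rangle/L\ge L^2/\hbar$. Thus $|\mathcal T|\le T(L)$, and (14) applies.

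Chebyshev's inequality for the measure $\mu\,dt$ gives a time in $\mathcal T$ at which
$$
\int_JMw'^2\lesssim\frac{\mu\hbar I}{L^2},\qquad \int_JM\chi'^2\lesssim\frac{\mu\hbar\mathcal E}{L^2}.
$$
The first bound gives $\operatorname{osc}_J\sqrt M\lesssim(\mu\hbar I/L)^{1/2}$, so $M\ge\mu/2$ on $J$. The second then gives $\operatorname{osc}_J\chi\lesssim(\hbar\mathcal E/L)^{1/2}$. This bounds $A$ at that time, and (14) proves the first assertion.

For $L=L_1$, a box of width $4L$ and duration $T(L)$ satisfies $\int_BM\lesssim\langle M\rangle=L^3/\hbar$. On a covering box, (14) therefore bounds the variation of $\sigma_L$ in time. The first assertion, applied to differences of translates of $\zeta$, bounds its variation in $\theta$. Since $\langle\sigma_L\rangle=0$, the second assertion follows. ∎

**Pointwise bounds.** Fix $0<\kappa<(1-2\beta)/8$.

**Lemma 4.** *Fix $\rho_1>0$. For small $\hbar$, at every point where $\rho\ge\rho_1$,*
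$$
|\sigma|+|\chi-\chi_{L_1}|\le\hbar^\kappa(1+\hbar^\beta\mathcal E)^{1/2}.
$$

*Proof.* Summing Lemma 3 over dyadic lengths gives $\|\chi_{L_0}-\chi_{L_1}\|\lesssim(\hbar\mathcal J/L_0)^{1/2}$.

Rescale the box of Lemma 2(ii) to unit size, with coordinates $(\xi,\tau)$. Equation (6) becomes
$$
\pm\chi_\tau+\tfrac12(\tilde M\chi_\xi)_\xi=\tfrac14(\tilde Mw_\xi)_\xi-\tfrac1{16}\tilde Mw_\xi^2,\qquad \tilde M=M/\rho_0^2 .
$$
Here $\tilde M$, $\tilde M^{-1}$ and $w_\xi$ are bounded. By (R),
$$
\iint w_\xi^2\lesssim\hbar I/L_0,\qquad\iint\chi_\xi^2\lesssim\hbar\mathcal E/L_0 .
$$
Let $y=\chi-\chi_{L_0}(\theta_0,t_0)$. Poincaré's inequality in $\xi$ and (14) give $\|y\|_{L^2}\lesssim(\hbar\mathcal J/L_0)^{1/2}$.

We use the local boundedness theorem [18]. A solution of a uniformly parabolic equation $\pm y_\tau+(ay_\xi)_\xi=\Phi_\xi+\Psi$ on a unit box satisfies, at its center,
$$
|y|\le C\left(\|y\|_{L^2}+\|\Phi\|_{L^4}+\|\Psi\|_{L^2}\right).
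$$
Hence $|y(\theta_0,t_0)|\lesssim(\hbar\mathcal J/L_0)^{1/2}+(\hbar I/L_0)^{1/4}$. Combining this with the bounds on $\chi_{L_0}-\chi_{L_1}$ and $\sigma_{L_1}$ proves the lemma. ∎

**Lemma 5.** *We have $C^{-1}\le\rho\le C$ and $\|\sigma\|\le C\hbar^\kappa$. For every $\epsilon>0$,*
$$
|\chi(\theta_1,t)-\chi(\theta_2,t)|\le C\hbar^\kappa+C_\epsilon\hbar^{-\epsilon}\|w'\|\,|\theta_1-\theta_2|. \tag{15}
$$

*Proof.* By (10), $\int_j^{j+1}\mathcal E\,ds\le Ce^{\beta j}$. The right side of Lemma 4 is therefore integrable in $s$. Apply that lemma with $\rho_1=\frac14$, and choose $s_0$ so that the integral over $[s_0,\infty)$ is at most $\log2$.

By (8), at each point $(x,t)$ the function $\max(\log\rho,\log\frac14)$ varies by at most $\log2$ for $s\ge s_0$. So $\rho$ is bounded above. Also, since $\langle\rho\rangle=1$, there is a segment at some fixed time on which $\rho>\frac12$ at $s=s_0$. On this segment $\rho>\frac14$ for all later $s$.

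The image of the segment under $\Theta$ has length bounded below. The orbits are the lines $\theta=\text{const}$, so by (R) each of them meets the segment within a bounded time. Lemma 2(i) now bounds $G$ everywhere. Thus $\rho\ge C^{-1}$, and Lemma 4 applies at every point.

Equation (9) gives $\mathcal E\le I+\frac12I\|\sigma\|$. Substituting this in Lemma 4 yields $\|\sigma\|\le C\hbar^\kappa$, $\mathcal E\le2I$ and $\|\chi-\chi_{L_1}\|\le C\hbar^\kappa$.

Finally, $L_1^3$ is now comparable to $\hbar$. Lemma 3 with $\vartheta=\zeta'$ gives $\|\chi_{L_1}'\|\lesssim\mathcal J^{1/2}\le C\|w'\|$. This proves (15). ∎

**High derivatives.** For an integer $j$, let $[y]_j=\|\partial_\theta^jy\|$. Let $[y]_{j+1/2}$ be the Hölder seminorm of exponent $\frac12$ of $\partial_\theta^jy$ in $\theta$, uniformly in $t$. Fix $k\ge3$ and put
$$
r=k+\tfrac12,\qquad K=[w]_1,\qquad N=[w]_r,\qquad p=\max_\pm[\chi^\pm]_1,\qquad Z=\max_\pm[\chi^\pm]_r .
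$$
These quantities are locally Lipschitz in $s$, and the differential inequalities below hold almost everywhere.

**Lemma 6.** *There is a constant $C_0$, independent of $k$, such that whenever $\|\sigma\|\le1$,*
$$
Z\le C_0N+C_k(K+p)^r,\qquad \frac{dN}{ds}\le(C_0+C_k\|\sigma\|)N+C_k(K+p)^r .
$$

*Proof.* Both inequalities are homogeneous under dilations of $\theta$, so assume $K+p=1$. Interpolation gives
$$
[w]_j+[\chi]_j\le C_k(1+N+Z)^{(j-1)/(r-1)},\qquad 1\le j\le r .
$$
Call a term *lower order* if it is a seminorm of order in $[1,r)$, or a product of at least two such seminorms of total order at most $r$. By Young's inequality, any such term is at most $\epsilon(N+Z)+C_{k,\epsilon}$.

Fix $\theta_0$. Put $d\tau=\frac\hbar2M(\theta_0,t)\,dt$ and $a=M(\theta,t)/M(\theta_0,t)$. On $|\theta-\theta_0|\le1$, the functions $a,a^{-1},a'$ are bounded by $3$. By (6), $y=\partial_\theta^{k-2}\chi$ solves
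$$
\pm y_\tau+ay''=\Phi,\qquad \Phi=a\left(\tfrac12\partial_\theta^kw+\Pi\right).
$$
Here $\Pi$ is a sum of products of at least two derivatives of $w$ and $\chi$, of total order $k$.

We use the interior Schauder estimate in the space variable [19]. For such an equation on a unit box, the Hölder seminorm of $y''$ on the central half-interval is at most
$$
C\left(\sup|y|+\sup_\tau\|\Phi(\cdot,\tau)\|_{C^{1/2}}\right).
$$
No time regularity of $a$ or $\Phi$ enters, so this constant is absolute. Pairs of distant points contribute at most $C[\chi]_k$. Thus $Z$ is at most an absolute multiple of $N$ plus lower order terms. Absorbing these gives the first inequality.

Next, (7) gives
$$
(\partial_s+z\partial_\theta)\partial_\theta^kw=2\partial_\theta^k\sigma-k\sigma\partial_\theta^kw-\sum_{j=2}^k\binom kj\partial_\theta^{j-1}\sigma\,\partial_\theta^{k+1-j}w .
$$
Along $d\theta/ds=z$, distances change at logarithmic rate at most $\|\sigma\|$. Also $[\sigma]_{1/2}\le C$ in our units. Hence
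$$
\frac{dN}{ds}\le4Z+(k+1)\|\sigma\|N+\text{lower order terms}.
$$
The second inequality follows after enlarging $C_0$. ∎

**End of the proof.** Let $\epsilon=\min(\kappa/4,1/r)$ and $\tilde K=\hbar^{-\epsilon}K$. On an interval of any length $L$, interpolation and (15) give
$$
p\le C_k\left(\hbar^\kappa/L+\tilde K+L^{r-1}Z\right).
$$
Optimizing in $L$ yields $p\le C_k(\hbar^{\kappa/2}Z^{1/r}+\tilde K)$. For small $\hbar$, Lemmas 5 and 6 therefore give
$$
Z\le2C_0N+C_k\tilde K^r,\qquad \frac{dN}{ds}\le(C_0+1)N+C_k\tilde K^r .
$$

By (7), $dK/ds\le\|\sigma\|K+2[\sigma]_1$. Interpolation gives $[\sigma]_1\le C_k\hbar^{\kappa/2}Z^{1/r}$. Thus
$$
\frac{d\tilde K^r}{ds}\le(1+o(1))\tilde K^r+o(1)N .
$$
The sum $N+C_k\tilde K^r$ consequently grows at exponential rate at most $C_0+3$. We conclude that
$$
Z+p^r=O(\hbar^{-C_0-3}),
$$
with an exponent that does not depend on $k$.

Fix $j\ge1$ and take $k$ large. Interpolating with $\|\sigma\|\le C\hbar^\kappa$ and with the bound on $p$ gives
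$$
[\sigma]_j=O(\hbar^{\kappa/2}),\qquad [\eta]_j=O(\hbar^{-1/2}).
$$
By (8) and induction on $j$, the functions $\log\rho$ and $S_x$ converge uniformly with all their $x$-derivatives. By (13), $f_\hbar\circ\Theta=O(\hbar^2)$ with all $x$-derivatives.

The limits therefore satisfy
$$
S_t+\tfrac12mS_x^2+gS_x+f=0,\qquad \Theta_t+v\Theta_x=0,\qquad \Theta_x>0 .
$$
These equations also give smoothness in $t$, so they define a KAM torus.

Finally, $\langle M\rangle$ is bounded, so $\hbar_n$ is comparable to $T_n^{-3}$. Then (5) gives $\|f_n\|=O(T_n^{-2})$. ∎

## 5 Comments

*Quadratic irrational frequencies.* Suppose that an orbit approaches a nontrivial fixed point with time rescaling $T$ and action rescaling $\lambda$. Equation (5) then suggests $\beta_*=1-\log T/\log\lambda$. For the golden mean, the published numerical value $\lambda\approx4.339$ [3,5] predicts $\beta_*\approx0.67$. This prediction is heuristic.

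The bound $\beta_*\ge\frac12$ holds for every critical torus of Roth type, whether or not its orbit is bounded. The number $\frac12$ comes from the length $\hbar^{1/2}$ in Lemma 1, and we do not claim that it is optimal.

*Nonquadratic irrational frequencies.* The transformation is defined however large the entries $a_i$ are, and Theorem 3 needs no arithmetic condition beyond irrationality. Theorem 2 covers almost every frequency, and so allows unbounded entries. For these frequencies, an orbit with bounded $\|f_n\|$ always carries an invariant torus. If $f_n$ does not tend to zero, that torus is critical.

*Scope.* We need $m>0$, whereas [1] allows any $m$ with nonzero mean. Our step (4) differs from the KAM iteration of [1], whose global convergence we do not prove. The existence of a critical attractor is also not addressed. Theorem 2 itself concerns the eigenvalue $F$ and the original Hamiltonian, so its main equivalence does not depend on a choice of renormalization scheme.
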